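\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\VecCat}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
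\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}

\title[Fiber Functors via Blocks of Algebras]{Fiber Functors of Equivariantizations via Blocks of Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a finite tensor category $\cC$. Galindo, Gallego and Morales classified the fiber functors on the equivariantization $\cC^G$ by subgroups $H\subseteq G$ together with certain $H$-equivariant $\cC$-module categories. We give a short, self-contained proof of their theorem. A fiber functor determines an algebra in $\cC$ with a $G$-action, and $G$ permutes the blocks of this algebra transitively. The subgroup is the stabilizer of a block, and the module category consists of the modules over that block. The proof needs neither Morita duality with $\cC\rtimes G$ nor the classification of module categories over graded tensor categories, and it holds in every characteristic.
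\end{abstract}
\maketitle

\section{Introduction}

Let $\cC$ be a finite tensor category over an algebraically closed field $\ku$, and let $G$ be a finite group acting on $\cC$. The $G$-equivariant objects form a finite tensor category $\cC^G$. Its \emph{fiber functors}, that is, its exact faithful tensor functors to $\VecCat_\ku$, are the ways of presenting it as the representation category of a finite-dimensional Hopf algebra~\cite[Theorem~5.3.12]{EGNO15}.

For $\cC=\VecCat_\ku$ with the trivial action one has $\cC^G=\Rep(G)$, and fiber functors are classified by subgroups carrying a nondegenerate $2$-cocycle~\cite{Mov93,Dav01}. The general case was settled, in characteristic zero, by Galindo, Gallego and Morales~\cite[Theorem~1.1]{GGM26}. We reprove their result, with no assumption on the characteristic.

\begin{theorem}\label{thm:intro}
Isomorphism classes of fiber functors on $\cC^G$ are in bijection with conjugacy classes of pairs $(H,\cM)$, consisting of a subgroup $H\subseteq G$ and an $H$-equivariant $\cC$-module category $\cM$, such that:
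\begin{enumerate}
\item as a $\cC$-module category, $\cM$ is indecomposable, exact and semisimple;
\item the action of $H$ on $\Irr(\cM)$ is transitive;
\item the stabilizer cocycle $[\alpha_X]\in H^2(\St_H(X),\ku^\times)$ is nondegenerate for one, equivalently every, simple object $X$ of $\cM$.
\end{enumerate}
\end{theorem}

Conjugacy is recalled in Definition~\ref{def:conjugate}. Theorem~\ref{thm:main} describes the bijection in both directions.

The proof in~\cite{GGM26} first classifies all indecomposable exact $\cC^G$-module categories and then selects those of rank one. The existence of $(H,\cM)$ is quoted from Galindo--Mombelli~\cite{GM12}, who extend~\cite[Proposition~5.4]{ENO11} by combining Tambara's correspondence between $\cC^G$ and $\cC\rtimes G$~\cite{T01} with Clifford theory for tensor categories~\cite{Gal11}. Uniqueness is deduced from the equivalence criterion of Mej\'ia Casta\~no--Mombelli~\cite{MM20} for induced module categories, which involves relative tensor products of categories. Gelaki~\cite[Section~2]{Gel26} treats the case where $\cC$ is the representation category of a complex torus. He also classifies module categories of every finite rank first, by descent along the algebra of functions on the acting group. Mombelli--Natale~\cite{MN14} give a Hopf monad version of the existence statement.

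We use the rank-one hypothesis at the start. A module category determines an algebra only up to Morita equivalence, but one of rank one has a preferred object and so determines an algebra up to \emph{isomorphism}. Thus a fiber functor on $\cC^G$ amounts to an algebra $R$ in $\cC$ with a $G$-action, and the theorem becomes the orbit--stabilizer theorem for the blocks of $R$. Existence follows because the sum of an orbit of blocks is a submodule of a simple module. Uniqueness follows because the block decomposition is unique. Apart from the basic formalism of module categories and internal Homs, the steps are all proved below.

The individual tools are classical. The passage from module categories to algebras is due to Ostrik~\cite{Os03,EO04}. Descriptions of fiber functors by algebras appear in~\cite{Ulb87,MT06,BN10,GhP26}. For $\Rep(G)$ our $R$ is a Galois algebra, and inducing it from the stabilizer of a block is the method of Movshev and Davydov~\cite{Mov93,Dav01}; see~\cite{GMe10} for arbitrary fields. Lemma~\ref{lem:induction} is a form of Mackey's imprimitivity theorem. In characteristic zero, Lemma~\ref{lem:rank_one} follows from known results on equivariantizations of semisimple categories~\cite{T01,BuN13,GP17}. Our contribution is to run the Movshev--Davydov argument inside $\cC$, where it yields Theorem~\ref{thm:intro} directly.

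\medskip

Section~\ref{sec:preliminaries} sets up notation and proves three elementary lemmas, on internal endomorphisms, blocks and induction. Section~\ref{sec:fiber} proves the theorem.

\section{Preliminaries}\label{sec:preliminaries}

Our terminology is that of~\cite{EGNO15}. Categories and functors are $\ku$-linear, and associativity and unit constraints are suppressed. Module categories are finite abelian left module categories with biexact action, which we also denote by $\otimes$. A category has \emph{rank one} if it is equivalent to $\VecCat_\ku$.

\subsection{Algebras and module categories}

Let $\cD$ be a finite tensor category. For an algebra $S$ in $\cD$, the right $S$-modules form a $\cD$-module category $\cD_S$.

Let $P$ be an object of a $\cD$-module category $\cM$. The internal Hom is defined by
\[
\Hom_\cD(X,\iHom(P,M))=\Hom_\cM(X\otimes P,M),
\]
and rigidity gives $\iHom(P,X\otimes M)\cong X\otimes\iHom(P,M)$; see~\cite[Section~7.9]{EGNO15}. The object $S=\iEnd(P)=\iHom(P,P)$ is an algebra with an action $a:S\otimes P\to P$. It is characterized, up to isomorphism of algebras, by the bijectivity of
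\begin{equation}\label{eq:universal}
\Hom_\cD(X,S)\longrightarrow\Hom_\cM(X\otimes P,P),\qquad f\longmapsto a\circ(f\otimes\id),
\end{equation}
for all $X\in\cD$. In particular, for any algebra $S$, the regular module $S\in\cD_S$ has $\iEnd(S)\cong S$.

If $(N,r)$ is a right module over $S=\iEnd(P)$, we write $N\otimes_SP$ for the cokernel of
\[
r\otimes\id-\id\otimes a:N\otimes S\otimes P\longrightarrow N\otimes P.
\]
The next lemma is an easy case of Ostrik's theorem~\cite[Theorem~7.10.1]{EGNO15}.

\begin{lemma}\label{lem:ostrik}
Suppose that $\cM$ is semisimple and that every simple object of $\cM$ is a summand of $P$. Put $S=\iEnd(P)$. Then $-\otimes_SP:\cD_S\to\cM$ is an equivalence of $\cD$-module categories, and it sends $S$ to $P$.
\end{lemma}

\begin{proof}
This module functor is left adjoint to $E=\iHom(P,-):\cM\to\cD_S$, so it suffices to prove that $E$ is an equivalence. We have
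\[
\Hom_{\cD_S}(EP,EM)=\Hom_\cD(\one,EM)=\Hom_\cM(P,M).
\]
Every object of $\cM$ is a summand of some $P^{\oplus n}$, so $E$ is fully faithful. It is exact because $\cM$ is semisimple. Finally, every $S$-module is the cokernel of a morphism between free modules, and these lie in the essential image because $X\otimes S\cong E(X\otimes P)$.
\end{proof}

A nonzero algebra is \emph{indecomposable} if it is not a product of two nonzero algebras.

\begin{lemma}\label{lem:blocks}
Let $S$ be a nonzero algebra in $\cD$.
\begin{enumerate}
\item $S$ is the direct sum of a unique finite set of ideals that are indecomposable algebras. We call them the \emph{blocks} of $S$.
\item The module category $\cD_S$ is indecomposable if and only if $S$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m$ be the multiplication. Bimodule endomorphisms $z,z'$ of $S$ satisfy $zz'm=m(z\otimes z')=z'zm$, and $m$ is an epimorphism. They therefore form a finite-dimensional commutative algebra. Its idempotents are the projections onto the direct factors of $S$, and its primitive idempotents give the blocks.

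(2) If $S=S_1\times S_2$, then $\cD_S=\cD_{S_1}\oplus\cD_{S_2}$. Conversely, let $\cD_S=\cM_1\oplus\cM_2$ with both module subcategories nonzero, and write $S=S_1\oplus S_2$ with $S_i\in\cM_i$. The multiplication $S\otimes S_i\to S$ is a morphism of right modules whose source is in $\cM_i$, so it lands in $S_i$. Hence the $S_i$ are two-sided ideals. Neither is zero, because every module is a quotient of some $X\otimes S$.
\end{proof}

\subsection{Group actions and induction}

An action of a finite group $G$ on an abelian category $\cA$ consists of autoequivalences $U_g$ and natural isomorphisms $\mu_{g,h}:U_gU_h\to U_{gh}$ satisfying
\[
\mu_{gh,k}\circ\mu_{g,h}U_k=\mu_{g,hk}\circ U_g\mu_{h,k},
\qquad U_e=\id,\qquad \mu_{e,g}=\mu_{g,e}=\id.
\]
By the first identity, any two isomorphisms between the same composites of the $U_g$ that are built from $\mu$ agree; we call them \emph{canonical}. An object of $\cA^G$ is an object $V\in\cA$ with isomorphisms $v_g:U_gV\to V$ such that
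\begin{equation}\label{eq:cocycle}
v_{gh}\circ\mu_{g,h}=v_g\circ U_g(v_h).
\end{equation}
We use the same letter for an equivariant object and its underlying object.

Let $H\subseteq G$, and let $o\in G/H$ be the trivial coset. A \emph{$G/H$-grading} of $V\in\cA^G$ is a decomposition $V=\bigoplus_{x\in G/H}V_x$ in $\cA$ with $v_g(U_gV_x)=V_{gx}$ for all $g$ and $x$. The maps $v_h$, $h\in H$, then make $V_o$ an object of $\cA^H$.

\begin{lemma}\label{lem:induction}
\leavevmode
\begin{enumerate}
\item If $V,W\in\cA^G$ and $V$ is $G/H$-graded, then restriction is a bijection $\Hom_{\cA^G}(V,W)\to\Hom_{\cA^H}(V_o,W)$.
\item The functor $V\mapsto V_o$ is an equivalence from the category of $G/H$-graded objects of $\cA^G$, with grading-preserving morphisms, to $\cA^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v'$ be the equivariant structure of $W$, and let $f:V_o\to W$ be $H$-equivariant. On $V_{go}$, a $G$-equivariant extension of $f$ must equal $f_g=v'_g\circ U_g(f)\circ v_g^{-1}$. By~\eqref{eq:cocycle} and naturality of $\mu$,
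\[
f_{kg}=v'_k\circ U_k(f_g)\circ v_k^{-1}\qquad(k,g\in G).
\]
Since $f_h=f$ for $h\in H$, this shows that $f_k$ depends only on $kH$. It also shows that the resulting map $V\to W$ is equivariant.

(2) If $W$ is graded and $f$ lands in $W_o$, then $f_g$ lands in $W_{go}$. So the functor is fully faithful by~(1). Given $(Y,y)\in\cA^H$, put $V=\bigoplus_tU_tY$, where $t$ runs over coset representatives that include $e$. When $gt=t'h$ with $h\in H$, define $v_g$ on $U_gU_tY$ as the canonical map to $U_{t'}U_hY$ followed by $U_{t'}(y_h)$. Suppose also that $kt'=t''h'$. On $U_kU_gU_tY$, both $v_{kg}\circ\mu_{k,g}$ and $v_k\circ U_k(v_g)$ are the canonical map to $U_{t''}U_{h'}U_hY$ followed by $U_{t''}(y_{h'}\circ U_{h'}(y_h))$. Hence $V$ is a graded object of $\cA^G$ with $V_o=Y$.
\end{proof}

We denote a quasi-inverse of the functor in~(2) by $\Ind_H^G$. For the trivial subgroup it is the exact functor $IX=\bigoplus_{g\in G}U_gX$, with structure maps $\mu$, and~(1) reads
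\begin{equation}\label{eq:frobenius}
\Hom_{\cA^G}(IX,W)=\Hom_\cA(X,W).
\end{equation}

\subsection{Equivariant module categories}

We keep the conventions of~\cite[Section~2]{GGM26}. In particular $G$ acts strictly on $\cC$, by strict monoidal functors $g_*$ with $g_*h_*=(gh)_*$; every action is equivalent to one of this kind~\cite{Gal17}. We write $u_g$ for the structure maps of objects of $\cC^G$. By~\eqref{eq:frobenius}, $I$ takes a projective generator of $\cC$ to one of $\cC^G$, so the tensor category $\cC^G$ is finite in any characteristic.

Let $H\subseteq G$. An \emph{$H$-equivariant $\cC$-module category} is a $\cC$-module category $\cM$ with an action $(U,\mu)$ of $H$ and natural isomorphisms $c^h_{X,M}:U_h(X\otimes M)\to h_*X\otimes U_hM$. These are identities when $h=e$ or $X=\one$, and they satisfy
\begin{align}
c^h_{X\otimes Y,M}&=(\id\otimes c^h_{Y,M})\circ c^h_{X,Y\otimes M},\label{eq:c_module}\\
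c^{gh}_{X,M}\circ\mu_{g,h}&=(\id\otimes\mu_{g,h})\circ c^g_{h_*X,U_hM}\circ U_g(c^h_{X,M}).\label{eq:c_mu}
\end{align}
Then $\cM^H$ is a module category over $\cC^H$, and by restriction over $\cC^G$. The structure maps of $(X,u)\otimes(M,v)$ are $(u_h\otimes v_h)\circ c^h_{X,M}$.

An \emph{equivariant equivalence} is a module equivalence $L:\cM\to\cM'$ with module natural isomorphisms $w^h:U'_hL\to LU_h$ such that
\begin{equation}\label{eq:w}
w^{gh}\circ\mu'_{g,h}L=L\mu_{g,h}\circ w^gU_h\circ U'_gw^h.
\end{equation}
It induces an equivalence $\cM^H\simeq\cM'^H$ of $\cC^H$-module categories.

\begin{definition}\label{def:conjugate}
Let $\cN$ be a $K$-equivariant $\cC$-module category and let $g\in G$. The $gKg^{-1}$-equivariant module category ${}^g\cN$ is $\cN$ with $X\in\cC$ acting as $(g^{-1})_*X$ and $h\in gKg^{-1}$ acting as $U_{g^{-1}hg}$, with the transported $c$ and $\mu$. Pairs $(H,\cM)$ and $(K,\cN)$ are \emph{conjugate} if, for some $g$, we have $H=gKg^{-1}$ and $\cM$ is equivariantly equivalent to ${}^g\cN$.
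\end{definition}

An algebra $(S,u)$ in $\cC^H$ makes $\cC_S$ an $H$-equivariant module category. The element $h$ sends a module $(N,r)$ to $h_*N$ with the action
\[
r^h=h_*(r)\circ(\id\otimes u_h^{-1}),
\]
and $c$ and $\mu$ are identities. Given an equivariant structure on $N\in\cC$, its structure maps are $S$-linear exactly when $r$ is a morphism of $\cC^H$. Hence, as $\cC^H$-module categories,
\begin{equation}\label{eq:tautology}
(\cC_S)^H=(\cC^H)_S.
\end{equation}

Algebras can be conjugated too. If $H=gKg^{-1}$, there is a tensor isomorphism $\cC^K\to\cC^H$ sending $(T,u)$ to ${}^gT=(g_*T,g_*(u_{g^{-1}hg}))$. When $T$ is an algebra, $g_*$ is an isomorphism of $H$-equivariant module categories
\begin{equation}\label{eq:conjugation}
{}^g(\cC_T)\cong\cC_{{}^gT},
\end{equation}
all of whose structure maps are identities.

\section{Fiber functors on \texorpdfstring{$\cC^G$}{CG}}\label{sec:fiber}

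\subsection{Fiber functors and fiber algebras}

A fiber functor $F$ on a finite tensor category $\cD$ makes $\VecCat_\ku$ a module category, with $X\otimes V=F(X)\otimes_\ku V$. This identifies isomorphism classes of fiber functors with equivalence classes of rank-one module categories~\cite[Proposition~7.3.3 and Example~7.4.6]{EGNO15}.

\begin{definition}
An algebra $S$ in $\cD$ is a \emph{fiber algebra} if $\cD_S$ has rank one and the regular module $S$ is its simple object.
\end{definition}

\begin{proposition}\label{prop:fiber_algebra}
The map $S\mapsto\cD_S$ is a bijection from isomorphism classes of fiber algebras in $\cD$ to equivalence classes of rank-one $\cD$-module categories.
\end{proposition}

\begin{proof}
Send a rank-one module category to $\iEnd(P)$, where $P$ is its unique simple object. This is a well-defined inverse, by Lemma~\ref{lem:ostrik} and the isomorphism $\iEnd(S)\cong S$.
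\end{proof}

\subsection{Equivariantizations of rank one}

Let a finite group $H$ act on a finite abelian category $\cM$, and let $X$ be a simple object. For each $s$ in the stabilizer $\St_H(X)$ of its isomorphism class, choose an isomorphism $f_s:U_sX\to X$, with $f_e=\id$. The \emph{stabilizer cocycle} is defined by
\begin{equation}\label{eq:alpha}
f_r\circ U_r(f_s)\circ\mu_{r,s}^{-1}=\alpha_X(r,s)\,f_{rs}.
\end{equation}
Other choices change it by a coboundary. Its class is \emph{nondegenerate} if the twisted group algebra $\ku_{\alpha_X}[\St_H(X)]$ is simple.

\begin{lemma}\label{lem:rank_one}
The category $\cM^H$ has rank one if and only if $\cM$ is semisimple, $H$ is transitive on $\Irr(\cM)$, and $[\alpha_X]$ is nondegenerate for one, equivalently every, simple $X$. In that case the simple object $P$ of $\cM^H$ has every simple object of $\cM$ as a summand.
\end{lemma}

\begin{proof}
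We use the functor $I:\cM\to\cM^H$. Suppose that $\cM^H$ has rank one. The functor $\Hom_\cM(-,P)=\Hom_{\cM^H}(I-,P)$ is exact, so $P$ is injective in $\cM$. Every $X\in\cM$ is a summand of $IX\cong P^{\oplus n}$. Thus all objects of $\cM$ are injective, and $\cM$ is semisimple. It also follows that each simple $X$ is a summand of $P$, and that $P$ is a summand of $IX=\bigoplus_hU_hX$. So there is a single orbit of simple objects.

Now assume that $\cM$ is semisimple with a single orbit, and let $X$ be any simple object. By~\eqref{eq:frobenius}, the functor $\Hom_{\cM^H}(IX,-)$ is exact and vanishes on no nonzero object. So $IX$ is a projective generator, and $\cM^H$ is equivalent to the category of finite-dimensional right $\End(IX)$-modules. It has rank one exactly when $\End(IX)$ is simple.

By~\eqref{eq:frobenius}, $\End(IX)=\bigoplus_h\Hom_\cM(X,U_hX)$ has a basis $b_s$, $s\in\St_H(X)$, where $b_s$ extends $f_s^{-1}:X\to U_sX$. On the summand $U_rX$, the map $b_s$ is $\mu_{r,s}\circ U_r(f_s^{-1})$. Hence~\eqref{eq:alpha} gives $b_sb_r=\alpha_X(r,s)^{-1}b_{rs}$. The inverses $b_s^{-1}$ therefore form a basis with $b_r^{-1}b_s^{-1}=\alpha_X(r,s)\,b_{rs}^{-1}$, and so $\End(IX)\cong\ku_{\alpha_X}[\St_H(X)]$.
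\end{proof}

\begin{proposition}\label{prop:equivariant}
Let $H\subseteq G$. The map $S\mapsto\cC_S$ is a bijection from isomorphism classes of fiber algebras in $\cC^H$ to equivariant equivalence classes of $H$-equivariant $\cC$-module categories $\cM$ for which $\cM^H$ has rank one.
\end{proposition}

\begin{proof}
The map is well defined and injective by~\eqref{eq:tautology} and Proposition~\ref{prop:fiber_algebra}. For surjectivity, let $(P,v)$ be the simple object of $\cM^H$. Let $(S,u)$ be its internal endomorphism algebra in $\cC^H$, with action $a:S\otimes P\to P$. This is a fiber algebra by Proposition~\ref{prop:fiber_algebra}.

For $X\in\cC$, the object $IX\otimes P=\bigoplus_{h\in H}h_*X\otimes P$ of $\cM^H$ is graded by $H/\{e\}$. Lemma~\ref{lem:induction}(1) and~\eqref{eq:universal} give bijections
\begin{align*}
\Hom_\cC(X,S)&\cong\Hom_{\cC^H}(IX,S)\\
&\cong\Hom_{\cM^H}(IX\otimes P,P)\cong\Hom_\cM(X\otimes P,P),
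\end{align*}
whose composite is $f\mapsto a\circ(f\otimes\id)$. So $S$ is also the internal endomorphism algebra of $P$ in $\cC$. By Lemmas~\ref{lem:rank_one} and~\ref{lem:ostrik},
\[
L=-\otimes_SP:\cC_S\longrightarrow\cM
\]
is an equivalence of $\cC$-module categories.

It remains to make $L$ equivariant. For $N\in\cC$ put
\[
w^h_N=(\id\otimes v_h)\circ c^h_{N,P}:U_h(N\otimes P)\longrightarrow h_*N\otimes P.
\]
These isomorphisms are module natural in $N$ by~\eqref{eq:c_module}. By~\eqref{eq:c_mu}, \eqref{eq:cocycle} and naturality of $c^g$,
\begin{equation}\label{eq:w_free}
w^{gh}_N\circ\mu_{g,h}=w^g_{h_*N}\circ U_g(w^h_N).
\end{equation}
If $(N,r)$ is an $S$-module, the isomorphism $\phi=(\id\otimes u_h\otimes\id)\circ w^h_{N\otimes S}$ satisfies
\[
(r^h\otimes\id)\circ\phi=w^h_N\circ U_h(r\otimes\id),\qquad
(\id\otimes a)\circ\phi=w^h_N\circ U_h(\id\otimes a).
\]
The first equation is naturality of $w^h$. The second follows from~\eqref{eq:c_module}, naturality of $c^h$, and the equivariance of $a$, namely $a\circ(u_h\otimes v_h)\circ c^h_{S,P}=v_h\circ U_h(a)$. Hence $w^h_N$ induces an isomorphism of cokernels $U_h(LN)\to L(h_*N)$. Module naturality and~\eqref{eq:w_free} pass to these quotients, where~\eqref{eq:w_free} becomes~\eqref{eq:w}.
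\end{proof}

\subsection{Blocks and the classification}

A \emph{block pair} $(H,S)$ consists of a subgroup $H\subseteq G$ and a fiber algebra $S$ in $\cC^H$ that is indecomposable as an algebra in $\cC$. Block pairs $(H,S)$ and $(K,T)$ are \emph{conjugate} if, for some $g\in G$, we have $H=gKg^{-1}$ and $S\cong{}^gT$ as algebras in $\cC^H$.

\begin{proposition}\label{prop:blocks}
The map $(H,S)\mapsto R=\Ind_H^GS$ is a bijection from conjugacy classes of block pairs to isomorphism classes of fiber algebras in $\cC^G$. Moreover, $(\cC^G)_R\simeq(\cC^H)_S$ as $\cC^G$-module categories.
\end{proposition}

\begin{proof}
Fix $H$. Give the category $\cG$ of $G/H$-graded objects of $\cC^G$ the componentwise product $\bigoplus_xV_x\otimes W_x$, with unit $\bigoplus_x\one$. The equivalence $\cG\to\cC^H$, $V\mapsto V_o$, of Lemma~\ref{lem:induction} is then monoidal, so it matches algebras and their modules. An algebra in $\cG$ is an algebra $R$ in $\cC^G$ with a grading $R=\prod_xR_x$ by direct factors. Its modules in $\cG$ are just the $R$-modules in $\cC^G$: such a module $N$ has the unique compatible grading $N_x=NR_x$, and module maps preserve it.

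Thus every algebra $S$ in $\cC^H$ is isomorphic to $R_o$ for an algebra $R=\Ind_H^GS$ in $\cG$, unique up to isomorphism, and
\[
(\cC^G)_R\longrightarrow(\cC^H)_S,\qquad N\longmapsto N_o,
\]
is an equivalence. It commutes with $X\otimes-$ for $X\in\cC^G$, and it sends $R$ to $S$. In particular, $R$ is a fiber algebra if and only if $S$ is.

Now let $(R,u)$ be a fiber algebra in $\cC^G$. The group $G$ acts on the blocks of the underlying algebra in $\cC$ by $B\mapsto u_g(g_*B)$. The sum of the blocks in an orbit is a nonzero subobject of the simple object $R$ of $(\cC^G)_R$, so the action is transitive. Choose a block $S$ and let $H$ be its stabilizer. The block decomposition is a $G/H$-grading with $R_o=S$. Hence $(H,S)$ is a block pair and $R\cong\Ind_H^GS$.

The block $R_{go}$ has stabilizer $gHg^{-1}$, and $u_g:{}^gS\to R_{go}$ is an isomorphism of equivariant algebras by~\eqref{eq:cocycle}. So the blocks of $R$ yield exactly the block pairs conjugate to $(H,S)$, up to isomorphism. Conversely, for any block pair $(H,S)$, the factors $R_x$ of $\Ind_H^GS$ are indecomposable, so they are its blocks by Lemma~\ref{lem:blocks}(1). The block $R_o$ has stabilizer $H$ and gives back $(H,S)$. The two constructions are therefore mutually inverse.
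\end{proof}

\begin{theorem}\label{thm:main}
Sending $(H,\cM)$ to the fiber functor defined by the $\cC^G$-module category $\cM^H$ gives the bijection of Theorem~\ref{thm:intro}. Its inverse sends a fiber functor with fiber algebra $R$ to $(H,\cC_S)$, where $S$ is any block of $R$ in $\cC$ and $H$ is the stabilizer of $S$.
\end{theorem}

\begin{proof}
A semisimple module category is exact, because all its objects are projective. By Lemma~\ref{lem:rank_one}, conditions (1)--(3) of Theorem~\ref{thm:intro} therefore say precisely that $\cM$ is indecomposable over $\cC$ and that $\cM^H$ has rank one.

By Proposition~\ref{prop:equivariant} and Lemma~\ref{lem:blocks}(2), such pairs $(H,\cM)$, up to equivariant equivalence, correspond to block pairs $(H,S)$, up to isomorphism, through $\cM\simeq\cC_S$. By~\eqref{eq:conjugation}, the two notions of conjugacy agree. By Propositions~\ref{prop:blocks} and~\ref{prop:fiber_algebra}, conjugacy classes of block pairs correspond to equivalence classes of rank-one $\cC^G$-module categories, and so to isomorphism classes of fiber functors. The module category attached to $(H,\cM)$ is
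\[
(\cC^G)_{\Ind_H^GS}\simeq(\cC^H)_S=(\cC_S)^H\simeq\cM^H.\qedhere
\]
\end{proof}

\begin{remark}
No step divides by $|G|$, so the proof covers the case where the characteristic of $\ku$ divides $|G|$. It does rely on rank one, which makes the algebra canonical. It does not recover the classification of exact $\cC^G$-module categories of higher rank in~\cite{GM12,MM20,GGM26}.
\end{remark}

\end{document}
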